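\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Transport in Quantum Hall Bilayers with Extended Tunneling\\
-- $\nu=1/q$ to all orders --}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Electron tunneling along the edge of a bilayer of two $\nu=1/q$ Laughlin
liquids is treated to all orders in the tunneling amplitude. For a long edge
with any profile of the amplitude, the interlayer current is shown to be the
transition probability of a two-level system, averaged with a weight that
depends only on $q$, the voltage and the temperature. At zero temperature the
weight is elementary, and the full counting statistics is also obtained. At
finite temperature the perturbation series is shown to be Borel summable, and
its sum is found. Although the tunneling is irrelevant, the imbalance between
the layers vanishes at large length $L$. It does so algebraically, as
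$L^{-2\nu}$ for uniform tunneling and as $L^{-\nu}$ for random tunneling.
\end{abstract}

\maketitle

On a quantum Hall plateau, the two layers of a double quantum well exchange
electrons through their gapless edges. This exchange can be seen by attaching
the electrodes to one layer only, a situation which Yoshioka and MacDonald
analyzed for integer filling \cite{ym}. Nomura and Yoshioka took up the
fractional case \cite{ny}. They found that tunneling between two Laughlin
layers with $\nu=1/q\le1/3$ is irrelevant. From lowest-order calculations they
proposed corrections to the two-terminal conductance proportional to
$T^{2q-4}$ for uniform tunneling and to $T^{4q-6}$ for random tunneling.

Several related problems have since been solved. Naud, Pryadko and Sondhi
solved extended tunneling when its scaling dimension is 1 or 2, where the edge
can be written in terms of free fermions \cite{nps}. Zhou {\it et al.}
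recently established the integrability of further Halperin edges with marginal
couplings \cite{zhou}. For Laughlin edges the Bethe ansatz gives the current
through one point contact \cite{fls}, its counting statistics \cite{sw}, and
the current through two contacts in series \cite{pa}. For extended tunneling
of dimension $q\ge3$, which includes every pair of fractional Laughlin layers,
we know of no solution. It is usually described by golden-rule rates and local
chemical potentials, and the layers then equilibrate exponentially with
distance \cite{kf}.

Our aim here is to solve this case for a long edge, for every $q$ and every
tunneling amplitude $t(x)$. We will find a formula of Landauer type,
Eq.~(\ref{main}), and we will see from it that the equilibration follows a
power law.

Three tools are taken from earlier work. The loop algebra of the tunneling
operators is known as a symmetry of the sine-Gordon model \cite{bl,ln}. Jack
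polynomials, and the continuation from integer charge to imaginary voltage,
were applied to the point contact by Fendley, Lesage and Saleur \cite{fles}.
The Schr\"odinger equation used at finite temperature comes from
Refs.~\cite{dt,blz}, and Ref.~\cite{blz} relates it to the point contact. Our
formula has the form suggested by the kink picture of Refs.~\cite{fls,pa}, but
the Bethe ansatz is not used in its derivation.

We use the edge theory of two identical layers \cite{ny,nps}. The charge mode
decouples from the tunneling. The pseudospin mode is a free chiral boson
$\phi$, and we set its velocity, $e$, $\hbar$ and $k_B$ equal to one. The
operators which move an electron to the upper or to the lower layer are
${\cal O}_\pm=\,:\!e^{\pm i\sqrt{2q}\phi}\!:$. They have dimension $q$, and we
normalize them by
$\langle{\cal O}_+(\tau){\cal O}_-(0)\rangle=(0+i\tau)^{-2q}$ in the vacuum,
where $\tau$ is real time. The tunneling Hamiltonian is
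\begin{equation}
H_{\rm tun}=\frac{(q-1)!}{2\pi}\int_0^L dx\,
[\,t(x){\cal O}_+(x)+t^*(x){\cal O}_-(x)\,].
\label{H}
\end{equation}
The edges enter at $x=0$ with temperature $T$ and bias
$V=\mu_\uparrow-\mu_\downarrow>0$. The difference $j\propto\partial\phi$ of
their currents then has the mean value $\nu V/2\pi$. We denote its outgoing
mean value by $P\nu V/2\pi$, so that the interlayer current is
$I=(1-P)\nu V/4\pi$. Any integer $q\ge3$ is allowed below. The results for $I$
therefore apply also to the Halperin $(m,m,n)$ states, with $q=m-n$ and with
$\nu$ read as $1/q$.

First we take the limit of a long edge, $L\max(V,T)\gg1$ at fixed $tL$. In the
interaction picture all fields depend only on $u=\tau-x$. The $n$th order of
the outgoing current is a sum over signs of the terms
\begin{equation}
(-i)^n\int d^nu\;\Gamma(u)\,
\langle[\cdots[j(0),{\cal O}_\pm(u_1)],\cdots,{\cal O}_\pm(u_n)]\rangle,
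\qquad
\Gamma(u)=\int_{\tau_1>\cdots>\tau_n}d^n\tau\prod_i t_\pm(\tau_i-u_i),
\end{equation}
where $t_+=t$ and $t_-=t^*$. Since $q$ is an integer, the fields are mutually
local, and the commutator is a finite sum of derivatives of
$\prod_i\delta(u_i)$. For smooth $t$ the function $\Gamma$ is smooth.
Stretching $t(x)$ to $\epsilon t(\epsilon x)$ replaces $\Gamma(u)$ by
$\Gamma(\epsilon u)$, so only $\Gamma(0)$ survives as $\epsilon\to0$. In every
order, therefore, the outgoing current tends to
$\langle S^\dagger jS\rangle$, where $S=S(L)$ and
\begin{equation}
i\partial_xS=[\,t(x)X_++t^*(x)X_-\,]S,\qquad S(0)=1,\qquad
X_\pm=\frac{(q-1)!}{2\pi}\int d\tau\,{\cal O}_\pm(\tau).
\label{S}
\end{equation}
Equation (\ref{S}) is the problem which we solve. It makes sense for any
integrable $t$, and the coupling $tL\max(V,T)^{q-1}$ may be arbitrarily large.

To define $S$ beyond perturbation theory, we make the fields periodic in
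$\tau$ with period $2\pi/\Omega$, and let $\Omega\to0$ at the end. For the
moment we put $\Omega=1$. The Hilbert space consists of Fock spaces built on
vacua $|r\rangle$, $r\in\mathbb Z$, with energy $r^2/4q$ and with
$N_0\equiv N_\uparrow-N_\downarrow=r/q$. The operators $X_\pm$ change $r$ by
$\pm2q$ and conserve the energy. Each energy level has finite dimension, so
$S$ is a well-defined unitary operator.

Now we reduce Eq.~(\ref{S}) to a two-level problem. The commutator of $X_+$
with a local field is the residue of an operator product. It is again a local
field, with $r$ raised by $2q$ and dimension raised by $q-1$. Three such
commutators applied to ${\cal O}_-$ give a field with $r=4q$ and dimension
$4q-3$. But the lowest dimension of a field with $r=4q$ is $4q$. This field
must vanish, and with the same argument for the opposite charge we have
\begin{equation}
[X_\pm,[X_\pm,[X_\pm,X_\mp]]]=0.
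\end{equation}
These Serre relations are the defining relations of the positive part of
affine $sl_2$ \cite{kac}. That is the Lie algebra generated by the matrices
$s\sigma^+$ and $s\sigma^-$, where $s$ is an indeterminate. Since also
$[N_0,X_\pm]=\pm2X_\pm$, there is a Lie algebra homomorphism
\begin{equation}
s^{2n+1}\sigma^\pm\mapsto X_{\pm,n},\qquad s^{2n}\sigma^z\mapsto N_n
\qquad(n\ge0),
\label{hom}
\end{equation}
with $X_{\pm,0}=X_\pm$ and $X_{+,n}^\dagger=X_{-,n}$.

We put $z=s^2$ and introduce the $2\times2$ counterpart of Eq.~(\ref{S}),
\begin{equation}
i\partial_xU=\sqrt z\begin{pmatrix}0&t(x)\\ t^*(x)&0\end{pmatrix}U,\qquad
U(0)=1,\qquad
{\cal T}(z)=|U_{21}(L)|^2=\sum_{n\ge1}{\cal T}_nz^n .
\label{U}
\end{equation}
The operator $S^\dagger N_0S$ is a series of nested commutators, so it is the
image of $U^\dagger\sigma^zU$ under Eq.~(\ref{hom}). The diagonal part of this
matrix is $(1-2{\cal T})\sigma^z$. Hence
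\begin{equation}
S^\dagger N_0S=N_0-2\sum_{n\ge1}{\cal T}_nN_n+(\text{terms which change }r).
\label{red}
\end{equation}
The profile $t(x)$ enters only through ${\cal T}_n$, and the incoming state
only through $\langle N_n\rangle$.

We begin with $T=0$. The incoming state is $|r\rangle$ with $r=V/\Omega>0$. It
is the only state with its charge and energy, so $N_n|r\rangle=p_n(r)|r\rangle$
for some numbers $p_n(r)$. No state of larger charge has this energy, so
$X_{+,n}|r\rangle=0$.

Let $\hat g$ be a product of ordered exponentials of $X_\pm$, and let $g$ be
the corresponding $2\times2$ matrix. As a power series in the couplings,
$g=e^{\gamma_-\sigma^-}e^{(\ln g_{11})\sigma^z}e^{\gamma_+\sigma^+}$, with
$\gamma_\pm$ odd and $g_{11}$ even in $s$. By the Baker-Campbell-Hausdorff
formula, $\hat g$ factorizes in the same way. The outer factors act trivially
on $\langle r|$ and $|r\rangle$, and thus
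\begin{equation}
\ln\langle r|\hat g|r\rangle=\sum_{n\ge1}p_n(r)\,[z^n]\ln g_{11}(z),
\label{gauss}
\end{equation}
where $[z^n]$ extracts a coefficient. For $\hat g=e^{\zeta X_+}e^{X_-}$ we have
$g_{11}=1+\zeta z$, which gives Garland's identity \cite{gar}
\begin{equation}
Z_r(\zeta)\equiv\sum_{m\ge0}\frac{\zeta^m}{m!^2}\,\|X_-^m|r\rangle\|^2
=\exp\sum_{n\ge1}\frac{(-1)^{n+1}}{n}p_n(r)\zeta^n .
\label{Z}
\end{equation}

To compute the norms, let $\langle f\rangle_m$ denote $1/m!$ times the constant
term of $f(w_1,\dots,w_m)\prod_{i\ne l}(1-w_i/w_l)^q$. Normal ordering of $m$
vertex operators gives
\begin{equation}
\frac{X_-^m}{m!}|r\rangle=\pm(q-1)!^m
\Big\langle\prod_iw_i^{-d}\,
\exp\Big(-\sqrt{2q}\sum_{n>0}\sum_i\frac{a_{-n}w_i^n}{n}\Big)\Big\rangle_m
|r-2qm\rangle ,
\end{equation}
where $d=r-qm$ and $[a_n,a_{-n}]=n$. This vanishes for $d<0$. The overlap of two
of the exponentials, with variables $w$ and $w'$ on the unit circle, is
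$\prod_{i,l}(1-w_i/w'_l)^{-2q}$.

We need three properties of the monic Jack polynomials $J_\alpha$ with
parameter $1/q$, where $\alpha$ is a partition with at most $m$ parts
\cite{mac}. They are the Cauchy identity, orthogonality and complementation:
\begin{gather}
\prod_{i,l}(1-w_i/w'_l)^{-q}=\sum_\alpha b_\alpha J_\alpha(w)J_\alpha(1/w'),\\
\langle J_\alpha(w)J_\beta(1/w)\rangle_m=c_\alpha\delta_{\alpha\beta},\qquad
b_\alpha c_\alpha=\prod_{i=1}^m\binom{j_i+q-1}{q-1},\qquad
j_i=\alpha_i+q(m-i),\\
\prod_iw_i^{-d}\,J_\beta(w)=J_{\hat\beta}(1/w),\qquad
\hat\beta_i=d-\beta_{m+1-i}.
\end{gather}
Negative parts are defined through $J_{\alpha+(1^m)}=w_1\cdots w_mJ_\alpha$.
Our overlap is the square of the Cauchy kernel, and so
\begin{equation}
\frac{\|X_-^m|r\rangle\|^2}{m!^2\,(q-1)!^{2m}}
=\sum_{\alpha,\beta}b_\alpha b_\beta
\Big\langle\prod_iw_i^{-d}J_\alpha J_\beta\Big\rangle_m^2
=\sum_{\alpha_1\le d}(b_\alpha c_\alpha)(b_{\hat\alpha}c_{\hat\alpha}).
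\end{equation}
Under $\alpha\to\hat\alpha$ the set of the $j_i$ goes into the set of the
$r-q-j_i$. We obtain
\begin{equation}
Z_r(\zeta)=\sum_{m\ge0}\zeta^m
\sum_{\substack{0\le j_m,\ j_1\le r-q\\ j_i-j_{i+1}\ge q}}\ \prod_{i=1}^m v_{j_i},
\qquad v_j=\prod_{l=1}^{q-1}(j+l)(r-j-l).
\label{rods}
\end{equation}
This is the partition function of hard rods of length $q$ on the interval
$[0,r]$. For example, $Z_6=1+224\zeta+1600\zeta^2$ when $q=3$.

We write $Z_r=\prod_i(1+\zeta z_i)$, with $\lfloor r/q\rfloor$ factors. Then
$p_n=\sum_iz_i^n$ by Eq.~(\ref{Z}). All the $z_i$ are positive. Indeed, for a
polynomial $f=\sum f_nz^n$, and $\bar f=\sum f_n^*z^n$,
\begin{equation}
0\le\Big\|\sum_nf_nX_{-,n}|r\rangle\Big\|^2
=\sum_{m,n}f_m^*f_n\,p_{m+n+1}=\sum_iz_i\bar f(z_i)f(z_i).
\end{equation}
If there were a negative $z_i$ or a complex pair, an $f$ vanishing at all the
other $z_i$ could make the last sum negative.

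Equation (\ref{gauss}) now reads
$\langle r|\hat g|r\rangle=\prod_ig_{11}(z_i)$. Both sides are entire in the
couplings, so this holds at any strength of the tunneling. In particular, the
generating function for the number of transferred electrons is
\begin{equation}
\langle r|S^\dagger e^{-i\chi N_0/2}Se^{i\chi N_0/2}|r\rangle
=\prod_i\big[1+{\cal T}(z_i)(e^{i\chi}-1)\big].
\label{fcs}
\end{equation}

Next we let $r\to\infty$. The coefficient of $\zeta^n$ in $\ln Z_r$ is a sum over
connected clusters of $n$ rods, and $v_j\simeq[j(r-j)]^{q-1}$ varies slowly
over a cluster. To leading order in $r$ we may therefore integrate the
pressure $\ln\Lambda$ of a uniform gas of rods. It satisfies
$\Lambda^q=\Lambda^{q-1}+\zeta v$, and Lagrange inversion gives
$\ln\Lambda=\sum_n(-1)^{n+1}\binom{qn}{n}(\zeta v)^n/qn$. Restoring $\Omega$
multiplies $z_i$ by $\Omega^{2q-2}$. At fixed $V=r\Omega$ we thus find
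\begin{equation}
M_n\equiv q\,\Omega^{2n(q-1)}\frac{p_n(r)}{r}\ \longrightarrow\
V^{2n(q-1)}\binom{qn}{n}\int_0^1d\xi\,[\xi(1-\xi)]^{n(q-1)} .
\label{M}
\end{equation}
These are the moments of the probability distribution $d\rho(z)$ of the
variable
\begin{equation}
z=[V^2\xi(1-\xi)]^{q-1}\,
\frac{\sin^q\theta}{\sin(\nu\theta)\,\sin^{q-1}[(1-\nu)\theta]},
\label{rho0}
\end{equation}
where $\xi$ and $\theta$ are independent and uniform on $(0,1)$ and $(0,\pi)$.
To see this, evaluate $\binom{qn}{n}=\oint(1+w)^{qn}w^{-n}\,dw/2\pi iw$ on the
contour $w=e^{i\theta}\sin(\nu\theta)/\sin[(1-\nu)\theta]$. There $(1+w)^q/w$
equals the last factor of Eq.~(\ref{rho0}), and $dw/iw$ is $d\theta$ plus a
part odd in $\theta$.

The support of $\rho$ is bounded. Convergence of the moments therefore implies
that the distribution of the $z_i$ converges to $\rho$. Since
$0\le{\cal T}\le1$, we can pass to the limit in Eq.~(\ref{fcs}). The current is
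\begin{equation}
\boxed{\;I=\frac{\nu V}{2\pi}\int d\rho(z)\,{\cal T}(z)\;}
\label{main}
\end{equation}
and the cumulant generating function per unit time is
\begin{equation}
\frac{\nu V}{2\pi}\int d\rho(z)\,\ln\big[1+{\cal T}(z)(e^{i\chi}-1)\big],
\qquad|\chi|<\pi .
\label{cgf}
\end{equation}
As a check, Eq.~(\ref{M}) gives $z=1$ for $q=1$, and a uniform distribution of
$\sqrt z$ on $(0,V)$ for $q=2$. These are the constant splitting and the
velocity splitting found in Ref.~\cite{nps}. For general $q$ the same moments
appear, up to normalization, in the strong-backscattering series of
Ref.~\cite{fls}.

Now we turn to $T>0$. In each order of perturbation theory $S^\dagger jS$ is a
local field. Its neutral part is a polynomial in $j$ and its derivatives,
normal ordered by subtracting the vacuum contraction on the infinite line. The
coefficients are fixed by operator products and do not depend on the state.
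Both $|r\rangle$ and the thermal state on the infinite line are Gaussian, with
$\langle j\rangle=\nu V/2\pi$. Up to a common factor, their covariances are
\begin{equation}
\frac{(\Omega/2)^2}{\sin^2(\Omega\tau/2)}\qquad\text{and}\qquad
\frac{(\pi T)^2}{\sinh^2(\pi T\tau)} .
\end{equation}
By Wick's theorem the expectation value in $|r\rangle$ is a polynomial in $V$
and $\Omega^2$, and the thermal value is the same polynomial at
$\Omega^2=-(2\pi T)^2$. The polynomial is determined by its values at positive
integer $V/\Omega$. Hence Eq.~(\ref{red}) gives the perturbation series
\begin{equation}
I\sim\frac{\nu V}{2\pi}\sum_{n\ge1}{\cal T}_nM_n(V,T),
\label{series}
\end{equation}
where $M_n(V,T)$ is the left side of Eq.~(\ref{M}) continued in this way. From
$p_1=\sum_jv_j=(q-1)!^2\binom{r+q-1}{2q-1}$ we recover the golden rule,
\begin{equation}
M_1=\frac{q!\,(q-1)!}{(2q-1)!}\prod_{l=1}^{q-1}[V^2+(2\pi lT)^2].
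\label{M1}
\end{equation}
At $T=0$ the series converges to Eq.~(\ref{main}). At $T>0$ it has to be
summed.

For this purpose we need a generating function for the $M_n$. Consider
\begin{equation}
\psi''(y)=\big(e^y+\zeta e^{qy}+r^2/4\big)\psi(y).
\label{ode}
\end{equation}
If $\psi_0$ solves it for $\zeta=0$, then $\psi=Y'^{-1/2}\psi_0(Y)$ is a
solution provided that
\begin{equation}
Y'^2(e^Y+r^2/4)-\tfrac12\{Y,y\}=e^y+\zeta e^{qy}+r^2/4 ,
\end{equation}
where $\{Y,y\}$ is the Schwarzian derivative. We put
$Y=y+\sum_{n\ge1}\zeta^n\eta_n(u)$ with $u=e^y$. In order $\zeta^n$ the
equation states that ${\cal L}\eta_n$ equals a known polynomial divisible by
$u$, where
\begin{equation}
{\cal L}u^l=(2l+1)u^{l+1}+\tfrac12l(r^2-l^2)u^l\qquad(l\ge0).
\end{equation}
This triangular system has a unique solution $\eta_n$ which is a polynomial in
$u$ and $r^2$. Let $\eta=\sum_n\zeta^n\eta_n(0)$. At $y\to-\infty$ the
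transformation is the shift $Y=y+\eta$.

For a positive integer $r$, take the solution
$\psi=\sum_lC_le^{(l-r/2)y}+Bye^{ry/2}+\cdots$ with $C_0=1$. The shift shows
that $B(\zeta)=e^{r\eta}B(0)$. On the other hand, Eq.~(\ref{ode}) gives
\begin{equation}
l(l-r)C_l=C_{l-1}+\zeta C_{l-q}\quad(0<l<r),\qquad
rB=C_{r-1}+\zeta C_{r-q}.
\end{equation}
So $B$ is a sum over paths from $0$ to $r$ with steps $1$ and $q$. Relative to
$q$ unit steps, a step from $j$ to $j+q$ has the weight $(-1)^{q-1}\zeta v_j$.
Comparison with Eq.~(\ref{rods}) yields $e^{r\eta}=Z_r((-1)^{q-1}\zeta)$. We
take the logarithm and continue each coefficient in $r$. In units where
$2\pi T=1$, the result is
\begin{equation}
q\eta=\sum_{n\ge1}\frac{(-1)^{n+1}}{n}M_n(V,T)\,\zeta^n
\qquad\text{at}\quad r=2ik,\quad k=\frac V2 .
\label{eta}
\end{equation}

For $r=2ik$, Eq.~(\ref{ode}) describes scattering at energy $k^2$. Let
$R(\zeta)$ be the ratio of the coefficients of $e^{iky}$ and $e^{-iky}$, at
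$y\to-\infty$, in the solution which decays at $+\infty$. A shift of $y$ turns
the potential into $e^{qy}+\lambda e^y$ with $\lambda=\zeta^{-\nu}$. Therefore
\begin{equation}
R(\zeta)=\zeta^{2ik\nu}\,Q_+(\lambda)/Q_-(\lambda),
\end{equation}
where $Q_\pm$ are the two coefficients for the shifted potential, and the
solution is normalized at $+\infty$ independently of $\lambda$. They satisfy
$Q_+(\lambda)^*=Q_-(\lambda^*)$.

We quote three properties of these functions, valid for $q>2$ \cite{dt,blz}.
They are entire. They behave as $\ln Q_\pm\sim c\,\lambda^{q/(2q-2)}$, with
$c>0$, when $\lambda\to\infty$ in closed subsectors of $|\arg\lambda|<\pi$.
Finally, with $\omega=e^{i\pi\nu}$,
\begin{equation}
Q_+(\omega\lambda)Q_-(\lambda/\omega)
-e^{-4\pi k\nu}Q_+(\lambda/\omega)Q_-(\omega\lambda)
=(1-e^{-4\pi k\nu})|Q_+(0)|^2 .
\label{wr}
\end{equation}

At $\zeta=e^{i\pi}/z$ the solution is a single running wave at $+\infty$. Hence
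${\cal R}(z)=|R(e^{i\pi}/z)|^2$ is the probability of reflection from the
barrier $e^y-e^{qy}/z$. Equation (\ref{wr}) gives
\begin{equation}
1-{\cal R}(z)=\frac{(1-e^{-4\pi k\nu})|Q_+(0)|^2}
{Q_+(\omega z^\nu)\,Q_-(z^\nu/\omega)} .
\label{trans}
\end{equation}
In the variable $p=z^{1/(2q-2)}$, this is analytic and exponentially small at
large $|p|$ in closed subsectors of $|\arg p|<\pi/2$. We define the weight at
finite temperature by
\begin{equation}
d\rho=-dF,\qquad F(z)=-\frac{T}{\nu V}\ln{\cal R}(z).
\label{rhoT}
\end{equation}
Since $4\pi k=V/T$, it is normalized, $F(0)=1$. In ordinary units the energy is
$(V/4\pi T)^2$ and the barrier is $e^y-(2\pi T)^{2q-2}e^{qy}/z$.

We show in three steps that this weight has the moments $M_n(V,T)$. Put
$\Phi(\zeta)=(q/2ik)\ln[R(\zeta)/R(0)]$.

First, $q\eta$ is the asymptotic series of $\Phi$ as $\zeta\to0^+$. Take
$\psi_0=K_{2ik}(2e^{y/2})$ and truncate $Y'^{-1/2}\psi_0(Y)$ at order
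$\zeta^n$. The result solves Eq.~(\ref{ode}) up to $\zeta^{n+1}$ times an
integrable function. The exact solution with unit amplitude at $-\infty$ is
bounded uniformly for $0\le\zeta\le1$. This follows from Gronwall's inequality
where $e^y<k^2$, and from the decrease of $|\psi|$ where $e^y>k^2$. The
Wronskian of the two functions at $-\infty$ is therefore $O(\zeta^{n+1})$. This
means that $R(\zeta)=R(0)e^{2ik\eta}$ to that order.

Second, $Q_\pm$ have no zeros for $|\arg\zeta|\le\pi$. If
$-\pi\le\arg\zeta<\pi$, we can choose $\theta\in[0,\pi)$ with
$0<\arg\zeta+q\theta<\pi$. On the line ${\rm Im}\,y=\theta$ the solution
decays at $+\infty$, and the potential has a positive imaginary part. The flux
${\rm Im}(\psi^*\psi')$ then increases to zero along the line. It is negative
at $-\infty$, which requires $Q_-\ne0$. For $\arg\zeta=\pi$ the same conclusion
follows from Eq.~(\ref{wr}), since both products there are squared moduli when
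$\lambda>0$. Complex conjugation gives the statement for $Q_+$.

Third, it follows that $\Phi$ is analytic in the plane cut along the negative
axis. It is real for $\zeta>0$, and ${\rm Im}\,\Phi(e^{i\pi}/z)=\pi F(z)$. We
claim that
\begin{equation}
\Phi(\zeta)=\int_0^\infty dz\,\frac{\zeta F(z)}{1+\zeta z}
=\int d\rho(z)\ln(1+\zeta z).
\label{disp}
\end{equation}
The difference of the two sides has no jump across the cut. It is
$O(\ln|\zeta|)$ at infinity and $O(|\zeta|^{-1/(2q-2)})$ at zero, so both
singularities are removable and it is constant. The constant vanishes, as
$\zeta\to0^+$ shows. Expanding Eq.~(\ref{disp}) and comparing with
Eq.~(\ref{eta}), we obtain $\int z^nd\rho=M_n(V,T)$.

It remains to show that Eq.~(\ref{main}) with this weight is the Borel sum of
Eq.~(\ref{series}). We replace $t$ by $gt$, so that ${\cal T}$ is evaluated at
$s=gp^{q-1}$. The function ${\cal T}$ is entire in $s$. By Eq.~(\ref{U}) and
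unitarity, its $n$th derivative is bounded by $(2\int|t|dx)^n$ for real $s$.
Beyond a fixed large $|p|$ we may rotate the $p$ contour so that $s$ stays
real. This continues $I(g)$ to any closed subsector of
$|\arg g|<(q-1)\pi/2$. For bounded $g$, the exponential decay of
Eq.~(\ref{trans}) gives $|\partial_g^nI|\le C^{n+1}[(q-1)n]!$. The $n$th Taylor
remainder is then at most $C'^{\,n+1}n!^{\,q-2}|g|^n$. By Watson's theorem
\cite{ggs}, an analytic function with this bound in a sector wider than
$(q-2)\pi$ is the Borel-Leroy sum of order $q-2$ of its series, and it is the
only such function. This establishes Eq.~(\ref{main}) for $T>0$, where from now
on the current means this sum.

The behavior of a long sample is governed by small $z$. At $\lambda=0$ the
solution for the shifted potential is $K_{ib}(2\nu e^{qy/2})$, with
$b=\nu V/2\pi T$. First-order perturbation theory for the phase shift
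$\delta=(1/2i)\ln(Q_+/Q_-)$ gives
\begin{equation}
\frac{d\delta}{d\lambda}\Big|_{0}
=\frac{2\nu\sinh\pi b}{\pi}\int dy\,e^yK_{ib}^2(2\nu e^{qy/2})
=\frac{q^{2\nu-2}}{2\pi}\frac{\Gamma(\nu)^2}{\Gamma(2\nu)}
\sinh(\pi b)\,|\Gamma(\nu+ib)|^2 .
\end{equation}
We insert this in $\pi F={\rm Im}\,\Phi(e^{i\pi}/z)$ and restore the units. Then
$\int_0^zd\rho\simeq Az^\nu$, where
\begin{equation}
A=\frac{\sin\pi\nu}{\pi}\frac{\Gamma(\nu)^2}{\Gamma(2\nu)}\,
(2\pi qT)^{2\nu-2}\,\frac{\sinh\pi b}{\pi b}\,|\Gamma(\nu+ib)|^2
\ \xrightarrow{\,T\to0\,}\
\frac{\sin\pi\nu}{\pi}\frac{\Gamma(\nu)^2}{\Gamma(2\nu)}\,V^{2\nu-2}.
\label{A}
\end{equation}
The value at $T=0$ also follows directly from the region $\theta\to\pi$ of
Eq.~(\ref{rho0}), which checks the two calculations against each other.

Let us apply these results, first to uniform tunneling. Here
${\cal T}=\sin^2(tL\sqrt z)$, so that
\begin{equation}
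P(L)=\int d\rho(z)\cos(2tL\sqrt z)
\simeq A\,\Gamma(1+2\nu)\cos(\pi\nu)\,(2tL)^{-2\nu}\qquad(L\to\infty).
\label{uni}
\end{equation}
For $T>0$ the asymptotic form is the endpoint contribution to a Fourier
integral, because $F$ is analytic in $z^\nu$ and decays with all its
derivatives. For $T=0$, Eq.~(\ref{M}) makes $P$ a Wright function,
\begin{equation}
P(L)=\frac{\sqrt\pi}{2}\sum_{n\ge0}
\frac{(-1)^n\,\Gamma(qn+1)}{n!\,(2n)!\,\Gamma((q-1)n+\frac32)}
\big[2tL(V/2)^{q-1}\big]^{2n}.
\label{wright}
\end{equation}
Its expansion at large argument \cite{bra} consists of oscillating terms of
order $1/L$ and of powers coming from the poles of $\Gamma(qn+1)$. The first
pole, at $n=-\nu$, gives Eq.~(\ref{uni}). For $\nu=1/3$, for instance,
\begin{equation}
P(L)=\sum_{n\ge0}\frac{(-1)^n(3n)!}{n!\,(4n+1)!}(2tLV^2)^{2n}
\simeq\frac{\Gamma(1/3)^2}{2\sqrt3\,\pi}(2tLV^2)^{-2/3}.
\end{equation}

Next we take a random amplitude. For any real $t(x)$ we have
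$1-2{\cal T}=\cos(2\sqrt z\int t\,dx)$. In the Gaussian ensemble of
Ref.~\cite{ny}, with $\overline{t(x)t(x')}=W\delta(x-x')$, this gives
\begin{equation}
\overline{P(L)}=\int d\rho(z)\,e^{-2WLz}
\simeq A\,\Gamma(1+\nu)\,(2WL)^{-\nu}\qquad(L\to\infty).
\label{ran}
\end{equation}
If the phase is also random, with $\overline{t(x)t^*(x')}=W\delta(x-x')$, the
two-level system diffuses about two axes at half the rate each, and
Eq.~(\ref{ran}) is unchanged. Because the long-edge limit was taken first, the
white noise stands here for a correlation length between $1/\max(V,T)$ and
$L$. A rate equation would give $e^{-2WLM_1}$ in linear response, which agrees
with Eq.~(\ref{ran}) only to first order in $W$. The exact result contains
arbitrarily slow rates, and tunneling does not mix them with the fast ones.

A small momentum mismatch $K$ between the edges, produced for example by a
parallel field, is described by $t(x)=te^{iKx}$. Equation (\ref{U}) is then the
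Rabi problem, and
\begin{equation}
{\cal T}=\frac{4t^2z}{4t^2z+K^2}\sin^2\Big(\frac L2\sqrt{4t^2z+K^2}\Big),
\qquad
P(\infty)=\int d\rho(z)\,\frac{K^2}{4t^2z+K^2}.
\end{equation}

Finally we return to a Hall bar with electrodes on one layer, at potentials
$\pm V_{\rm sd}/2$. We take the two sides of the bar to be alike. We also
assume that the other layer is thermalized by a floating contact at each end,
with potentials $\pm\mu$. Then $V=V_{\rm sd}/2-\mu$, and current conservation
at a floating contact requires $-\mu=\mu+(1-P)V/2$. It follows that
$V_{\rm sd}=(3+P)V/2$ and that the total current is $(1+P)\nu V/2\pi$. We define
the local potential of an edge by the current it carries. The two-terminal
conductance, and the Hall conductance of the contacted layer at the middle of
the bar, are then
\begin{equation}
G_{\rm T}=\nu\frac{e^2}{h}\,\frac{2[1+P(L)]}{3+P(L)},\qquad
G_{\rm H}=\nu\frac{e^2}{h}\,\frac{2[1+P(L)]}{1+P(L)+2P(L/2)} .
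\label{G}
\end{equation}
For weak tunneling $1-P\simeq2M_1|\int t\,dx|^2$. By Eq.~(\ref{M1}), the leading
correction to the linear conductance at fixed length is therefore proportional
to $T^{2q-2}$, for uniform as well as for random tunneling. This is the
ordinary golden-rule exponent \cite{kf}, and it replaces the exponents $2q-4$
and $4q-6$ of Ref.~\cite{ny}. The amplitudes add coherently along the edge, so
that in lowest order the whole edge acts as one contact.

Our results for a long edge can be summarized as follows.

(a) For every $q\ge3$ and every $t(x)$, the interlayer current is given by
Eq.~(\ref{main}), where ${\cal T}$ is the transition probability of the
two-level problem (\ref{U}). At $T=0$ the weight is that of Eq.~(\ref{rho0}),
the formula holds at any coupling, and all cumulants are given by
Eq.~(\ref{cgf}).

(b) At $T>0$ the perturbation series is Borel summable. Its sum is
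Eq.~(\ref{main}) with the weight (\ref{rhoT}).

(c) The imbalance between the layers decays as $L^{-2\nu}$ for uniform
tunneling, and its average decays as $L^{-\nu}$ for random tunneling. The
amplitudes are given by Eqs.~(\ref{A}), (\ref{uni}) and (\ref{ran}). For uniform
tunneling, Eq.~(\ref{G}) describes the whole crossover from
$G_{\rm H}=\nu e^2/h$ to $2\nu e^2/h$. The single-layer value found in
Ref.~\cite{ny} is the limit $V,T\to0$ at fixed $L$.

Two questions are left open. At $T>0$ we have not proved that the Borel sum
equals the limit $\Omega\to0$ of periodic Gibbs states at fixed coupling; no
such issue arises at $T=0$. Also, we have kept only the tunneling term
(\ref{H}). Edge dispersion, asymmetry of the layers and phonons lie outside
this model, and we expect them to cut off the power laws at a length set by
their own strength.

\end{document}
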